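\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\one}{\mathbf 1}
\newcommand{\de}{\backslash}
\title{\bf Excluded Minors for Multicommodity\\ Max-Flow Min-Cut Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a supply graph and let $H$ be a demand graph on the same vertex set. We prove that the cut condition guarantees an integral multiflow, for all integral capacities and demands, if and only if $(G,H)$ has neither of two minors: a $4$-cycle with its diagonals as demands, and $K_{2,3}$ with a triangle of demands. No assumption is made on the number of commodities, on the topology, or on parity. The proof yields a combinatorial strongly polynomial routing algorithm. We then study the pairs for which the maximum value of a fractional multiflow always equals the minimum weight of a multicut. We characterize them by excluded minors when $G$ is series-parallel and when $H$ has at most three edges. In general, we show that any obstruction beyond those found by Lange would give a minimally nonideal clutter with a new fat core; only three such cores are known.

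\vskip 3mm
\noindent{\bf MSC subject classification.} 90C27, 05C21, 05C83, 05C85.

\noindent{\bf Key words.} Multiflow, multicut, cut condition, excluded minor, algorithm.
\end{abstract}

\section{Introduction}

For a single commodity, the theorem of Ford and Fulkerson \cite{FF} says that cuts are the only obstacles to routing and that integral data give integral flows. Both statements can fail when several commodities share a network. This paper is concerned with the networks in which they survive for every choice of the data.

A {\em pair} $(G,H)$ consists of loopless undirected graphs $G=(V,E)$ and $H=(V,F)$. The edges of $H$ are the {\em demands}, and their ends are the {\em terminals}. An {\em $h$-path} is a path of $G$ joining the ends of the demand $h$. Given $c:E\to\mathbb Z_+$ and $d:F\to\mathbb Z_+$, an {\em integral multiflow} consists of $d(h)$ $h$-paths for each $h\in F$, such that each $e\in E$ is used at most $c(e)$ times. It can exist only if the {\em cut condition} holds:
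\[
\sigma(X):=c(\delta_G(X))-d(\delta_H(X))\ge 0\qquad\mbox{for all } X\subseteq V.
\]
We call $(G,H)$ {\em integral} if, for all $c$ and $d$, the cut condition implies that an integral multiflow exists. A {\em minor} of a pair is obtained by deleting vertices, deleting edges of $G$ or $H$, and contracting edges of $G$; loops are discarded.

For two commodities, Hu \cite{Hu} proved that the cut condition suffices for a half-integral multiflow, and Rothschild and Whinston \cite{RW} obtained an integral one under a parity condition. Without that condition the problem is $NP$-hard \cite{EIS}. Seymour \cite{S77} found the excluded minor for the integral two-commodity max-flow min-cut theorem, and Ding, Tao, Yang and Zang \cite{DTYZ} gave a combinatorial algorithm for the networks without this minor. For any number of commodities, Seymour's work \cite{S77} also shows that $(G,H)$ is integral if $G+H$, with the demands as odd edges, has no odd-$K_4$ minor. This condition is not necessary, as trees show. Minors of pairs have been used to decide when the cut condition suffices for a fractional multiflow in series-parallel graphs \cite{CSW,CFW} and in digraphs with two commodities \cite{DSW}; see \cite{PS} for a recent sufficient condition.

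Our first theorem determines all integral pairs. The {\em crossed square} is a $4$-cycle with its two diagonals as demands. The {\em double claw} is $K_{2,3}$ with a triangle of demands on its three vertices of degree two.

\begin{theorem}\label{main}
A pair is integral if and only if it has neither the crossed square nor the double claw as a minor.
\end{theorem}

\begin{theorem}\label{alg}
Given an integral pair and functions $c$ and $d$, an integral multiflow or a set $X$ with $\sigma(X)<0$ can be found by a combinatorial strongly polynomial algorithm.
\end{theorem}

Seymour's two-commodity obstruction is the crossed square with a pendant edge at one end of each demand, and for two demands Theorem \ref{main} follows from his theorem. Both of our obstructions contain an odd $K_4$, so Theorem \ref{main} contains his sufficient condition. Their graphs $G+H$ are the planar duals of $K_4$ and the prism, which play a similar role for packing $T$-cuts \cite{AKS}.

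We next turn to maximization, where $d(h)$ is an upper bound on the flow of commodity $h$. A {\em multicut} is a subset of $E\cup F$ that, for each $h\in F$, contains $h$ or meets every $h$-path. Call $(G,H)$ {\em exact} if the maximum value of a fractional multiflow equals the minimum weight of a multicut for all $c$ and $d$. Equivalently, the polyhedron
\[
Q(G,H):=\{x\in\mathbb R_+^{E\cup F}:\ x(P)+x(h)\ge 1\ \mbox{ for each $h\in F$ and each $h$-path } P\}
\]
is integral. Exactness is inherited by minors. It holds for two demands \cite{Hu} and when $G+H$ is series-parallel \cite{Co}. Lange \cite{La} asked for an excluded minor characterization, in analogy with Guenin's theorem \cite{Gu}, and showed that the following pairs are not exact:
\begin{itemize}
\item the {\em odd stars}: $K_{1,p}$, with $p\ge3$ odd, and a $p$-cycle of demands on the leaves;
\item the {\em odd circuits}: a $p$-cycle, with $p\ge5$ odd, and all pairs at distance two as demands;
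\item the {\em split $K_5$}: a $4$-cycle $vatb$, a vertex $m$ adjacent to $v,t$, a vertex $m'$ adjacent to $a,b$, and the demands $vt$, $ab$, $mm'$. (This is the bad-$K_4$ pair of \cite{CFW}.)
\end{itemize}
He solved the problem when $G$ is a tree or a cycle.

Every minimal inexact pair gives rise to a minimally nonideal clutter, whose core is either {\em thin} or {\em fat} (see Section 4). There are infinitely many thin cores. In contrast, only three fat cores are known, and each has at most ten elements \cite{CGT}. We settle the thin case completely and the fat case in part.

\begin{theorem}\label{exact}
Let $(G,H)$ be a minor-minimal inexact pair other than an odd star, an odd circuit, or the split $K_5$. Then $G$ has a $K_4$-minor, $H$ has at least four edges, and the associated clutter has a fat core with at least $13$ elements.
\end{theorem}

\begin{corollary}\label{cor}
\begin{itemize}
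\item[(i)] If $G$ is series-parallel, then $(G,H)$ is exact if and only if it has no odd star and no odd circuit as a minor.
\item[(ii)] If $H$ has at most three edges, then $(G,H)$ is exact if and only if it has no odd star and no split $K_5$ as a minor.
\item[(iii)] If the three known fat cores are the only ones, then an arbitrary pair is exact if and only if it has no odd star, no odd circuit and no split $K_5$ as a minor.
\end{itemize}
\end{corollary}

We have not been able to exclude the remaining case of Theorem \ref{exact}. So (iii) is conditional, and Lange's problem remains open in full generality.

In Section 2 we study pairs without a crossed square, and in Section 3 we prove Theorems \ref{main} and \ref{alg}. In Section 4 we derive the basic structure of minimal inexact pairs. Sections 5 and 6 treat the thin and fat cases, respectively.

\section{Crossing Demands}

Write $\bar X:=V\de X$, and call $X$ {\em tight} if $\sigma(X)=0$. When $G$ is connected, $X$ is a {\em shore} if both $X$ and $\bar X$ are nonempty and induce connected subgraphs of $G$. ``Disjoint'' always means vertex-disjoint.

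\begin{lemma}\label{bond}
If $G$ is connected and $X\subseteq V$, then there are shores $Y_1,\ldots,Y_p$ such that the cuts $\delta_G(Y_i)$ partition $\delta_G(X)$ and $\sigma(X)\ge\sum_i\sigma(Y_i)$.
\end{lemma}

\begin{proof}
Partition $\delta_G(X)$ into minimal nonempty cuts $\delta_G(Y_i)$. If $h\in\delta_H(X)$, then an $h$-path has an odd number of edges in $\delta_G(X)$, and hence in some $\delta_G(Y_i)$. So $h\in\delta_H(Y_i)$.
\end{proof}

We say that demands $s_1t_1$ and $s_2t_2$ {\em cross} if $G$ has an $s_1$-$s_2$ path $P_1$ disjoint from a $t_1$-$t_2$ path $P_2$, and also an $s_1$-$t_2$ path $Q_1$ disjoint from a $t_1$-$s_2$ path $Q_2$. The four ends are then distinct.

\begin{lemma}\label{cross}
If two demands cross, then $(G,H)$ has a crossed square minor.
\end{lemma}

\begin{proof}
We apply induction on $|V|$. Let $s_1v$ be the first edge of $Q_1$ and let $t_1w$ be the first edge of $Q_2$. If $v\notin V(P_2)$, then the demands still cross after $s_1v$ is contracted. The same holds for $t_1w$ if $w\notin V(P_1)$. So we may assume that $v\in V(P_2)\de\{t_1\}$ and $w\in V(P_1)\de\{s_1\}$. Then $\{s_1\}$, $P_1\de s_1$, $\{t_1\}$, $P_2\de t_1$ are the branch sets of a crossed square.
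\end{proof}

The next lemma extends the exchange argument for two commodities in \cite[Lemma 4.2]{DTYZ}.

\begin{lemma}\label{exchange}
Suppose $G$ is connected and no two demands cross. Let $X$ be a shore and let $s_1t_1,\ldots,s_pt_p$ be demands, not necessarily distinct, with $s_i\in X$ and $t_i\in\bar X$. Let $\pi$ be a permutation and let $Q_i$ be an $s_i$-$t_{\pi(i)}$ path for each $i$. Then there are $s_i$-$t_i$ paths, $1\le i\le p$, that use each edge at most as often as $Q_1,\ldots,Q_p$ do.
\end{lemma}

\begin{proof}
If $i\ne j$ lie in the same cycle of $\pi$ and $Q_i$ meets $Q_j$, exchange their tails at a common vertex and shorten the resulting walks to paths. This splits the cycle in two. After at most $p-1$ exchanges, the paths belonging to any one cycle are pairwise disjoint.

Suppose a cycle $(1,2,\ldots,l)$ with $l\ge2$ remains. Partition $V$ into connected sets $V_1,\ldots,V_l$ with $V(Q_i)\subseteq V_i$. The graph obtained by contracting these sets is connected, so it has a vertex that is not a cutvertex, say $V_1$. Then $V_1$ is a shore containing $s_1,t_2$ but neither $s_2$ nor $t_1$. The shores $X$ and $V_1$ show that $s_1t_1$ and $s_2t_2$ cross, a contradiction. So $\pi$ is the identity.
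\end{proof}

A set {\em contains} a demand if it contains both its ends. An {\em ear} is a shore $X$ that contains a demand, such that for each $v\in X$ with a neighbor in $\bar X$, no component of $G[X]\de v$ contains a demand. If $G$ is $2$-connected and $F\ne\emptyset$, an ear is easy to find. Start with the complement of a vertex that is not an end of some demand. As long as there is a component violating the definition, replace $X$ by it; this component is again a shore.

\begin{lemma}\label{ear}
Suppose $G$ is $2$-connected and no two demands cross. Let $X$ be an ear containing the demand $st$. Then $G[X]\de s$ and $G[X]\de t$ are connected, and $X\de\{s,t\}$ contains no terminal.
\end{lemma}

\begin{proof}
Let $A$ be the set of vertices of $X$ with a neighbor in $\bar X$, and let $P$ be an $s$-$t$ path in $G[X]$. By the definition of an ear, each vertex of $A\de\{s,t\}$ separates $s$ from $t$ in $G[X]$; so $A\subseteq V(P)$. If the first vertex of $A$ on $P$ were not $s$, it would separate $s$ from $\bar X$ in $G$. Hence $s\in A$, and similarly $t\in A$.

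By $2$-connectivity, each component of $G[X]\de s$ meets $A\de\{s\}$, and this set lies on the path $P\de s$. So $G[X]\de s$ is connected, and therefore contains no demand. The same holds for $G[X]\de t$.

Suppose $ww'$ is a demand with $w\in X\de\{s,t\}$. By the preceding paragraph, $w'\in\bar X$. There is an $s$-$w$ path in $X\de\{t\}$ and a $t$-$w'$ path in $\bar X\cup\{t\}$, and the same is true with $s$ and $t$ interchanged. So $st$ and $ww'$ cross, a contradiction.
\end{proof}

\section{Integral Routing}

\begin{proof}[Proof of Theorem \ref{main}]
Integrality is inherited by minors: give deleted edges weight $0$, and give contracted edges a capacity equal to the total demand. With all weights equal to $1$, both obstructions have half-integral multiflows, so they satisfy the cut condition. In the crossed square, any two paths for different demands share an edge. In the double claw, an integral multiflow would use all six edges, which is impossible at a nonterminal vertex of degree three. This proves necessity.

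Now let $(G,H)$ have neither minor, and let $c,d$ satisfy the cut condition. By Lemma \ref{cross}, no two demands cross. We apply induction on $|V|$ and then on $|E|+|F|$. Contraction preserves the cut condition. We may assume that $G$ is connected, that $F\ne\emptyset$, and that all weights are positive.

\medskip
{\bf Step 1.} Suppose $G=G_1\cup G_2$, where $G_1$ and $G_2$ are proper subgraphs sharing just one vertex. Solve the two instances obtained by contracting $G_1$ or $G_2$, and concatenate the paths of each demand that has its ends on different sides.

\medskip
{\bf Step 2.} Suppose a demand $h$ is parallel to an edge $e$ of $G$. Route $\min\{c(e),d(h)\}$ units of $h$ along $e$. This leaves $\sigma$ unchanged and allows us to delete $e$ or $h$.

\medskip
So we may assume that $G$ is $2$-connected and that the ends of each demand are nonadjacent in $G$.

\medskip
{\bf Step 3.} For each $e\in E$ in turn, decrease $c(e)$ by
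\[
\mu(e):=\min\big\{c(e),\ \min\{\sigma(X): e\in\delta_G(X)\}\big\}.
\]
The cut condition is preserved. If a capacity becomes $0$, delete the edge and apply induction. Otherwise, by Lemma \ref{bond}, we obtain for each $e$ a tight shore $Y_e$ with $e\in\delta_G(Y_e)$.

\medskip
{\bf Step 4.} Suppose some $X=Y_e$ has $|X|\ge2$ and $|\bar X|\ge2$. Solve the two instances obtained by contracting $\bar X$ or $X$. As $X$ is tight, in both solutions the paths of the demands in $\delta_H(X)$ saturate $\delta_G(X)$, each using one edge of it, and all other paths avoid $\delta_G(X)$. Join the paths of the two solutions along the edges of $\delta_G(X)$. For each $h\in\delta_H(X)$, this gives $d(h)$ paths starting at its end in $X$ and $d(h)$ paths finishing at its end in $\bar X$, possibly paired incorrectly. Lemma \ref{exchange} corrects the pairing.

\medskip
{\bf Step 5.} In the remaining case, each edge of $G$ has an end $u$ with $\{u\}$ tight. Such a vertex is a terminal. Let $X$ be an ear, containing the demand $st$. By Lemma \ref{ear}, $X\de\{s,t\}$ contains no terminal, so it is a stable set. It is nonempty because $s$ and $t$ are nonadjacent, and each of its vertices is adjacent to both $s$ and $t$. Fix $v\in X\de\{s,t\}$. Since $v$ is not a terminal, both $\{s\}$ and $\{t\}$ are tight.

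Route $\alpha:=\min\{c(sv),c(vt),d(st)\}$ units along the path $svt$. Then an edge or a demand can be deleted. The value of $\sigma$ drops by $2\alpha$ on the sets that separate $v$ from $\{s,t\}$, and it is unchanged on all other sets. By Lemma \ref{bond} and induction, it remains to prove the following.

\medskip
(1) Before this routing, $\sigma(Y)\ge2\alpha$ for every shore $Y$ with $v\in Y$ and $s,t\notin Y$.

\medskip
If no demand joins $s$ to $Y$, then
\[
0\le\sigma(Y\cup\{s\})\le\sigma(Y)+\sigma(\{s\})-2c(sv)\le\sigma(Y)-2\alpha,
\]
and the same argument applies to $t$. So suppose there are demands $ss'$ and $tt'$ with $s',t'\in Y$. Then $Y\ne\{v\}$, so $v$ has a neighbor in $\bar X$. Hence $v$ separates $s$ from $t$ in $G[X]$, which gives $X=\{s,v,t\}$.

Let $R$ be the interior of an $s$-$t$ path in $G[\bar Y]$. It is a nonempty connected subset of $\bar X$. Let $W_s$ and $W_t$ be the components of $G[\bar X]\de R$ containing $s'$ and $t'$, respectively. Both are adjacent to $R$ because $G[\bar X]$ is connected, and both are adjacent to $v$ because $G[Y]$ is connected.

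If $W_s=W_t$, then $\{v\}$ and $R$ are both adjacent to each of $\{s\}$, $\{t\}$, $W_s$, and we have a double claw. If $W_s\ne W_t$, consider the disjoint connected sets $\{s,v,t\}$ and $W_s\cup R\cup W_t$, and the disjoint connected sets $\{s,v\}\cup W_t$ and $\{t\}\cup R\cup W_s$. They show that $ss'$ and $tt'$ cross. Both cases are impossible, so (1) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alg}]
We implement Steps 1--5. Each round either deletes an edge of $G$ or $H$, or replaces an instance on $n$ vertices by two instances on $n_1,n_2<n$ vertices with $n_1+n_2\le n+2$. No round adds edges. As $n_1^2+n_2^2\le n^2$ for $n\ge5$, there are $O(|V|^2)$ branchings, and so polynomially many rounds. Two points need explanation.

First, we must minimize $\sigma$. By Step 1, we may assume that $G$ is $2$-connected. Fix a demand $h=st$. By Menger's theorem, every demand can be oriented so that there are disjoint paths from $s$ to its tail and from $t$ to its head. Let $b_h(X)$ be the total demand leaving $X$ minus the total demand entering $X$, and put $\sigma_h(X):=c(\delta_G(X))-b_h(X)$. Then $\sigma_h\ge\sigma$. Since no two demands cross, no demand enters a shore $X$ with $s\in X$ and $t\notin X$; so $\sigma_h(X)=\sigma(X)$ for each such shore.

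As $b_h$ is modular, $\sigma_h$ can be minimized by a minimum cut computation, also when two given vertices must be separated. A shore that separates no demand has $\sigma\ge c(e)$ for each edge $e$ of its cut. So, by Lemma \ref{bond}, $O(|F|)$ minimum cut computations suffice to test the cut condition, or to find $\mu(e)$ and $Y_e$.

Second, we must apply Lemma \ref{exchange} to paths with multiplicities. Store each commodity as a flow on the edges, and decompose it into at most $|E|$ weighted paths when needed. After the concatenation in Step 4, regard each incorrectly paired path as an arc from the demand at its start to the demand at its finish. These weighted arcs form a circulation. Take a directed cycle with minimum weight $\beta$, apply Lemma \ref{exchange} to its paths, and replace $\beta$ copies of these paths by $\beta$ copies of the result. At least one incorrectly paired path disappears, and none is created. So Step 4 takes strongly polynomial time.
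\end{proof}

\section{Minimal Inexact Pairs}

From now on, $(G,H)$ is a minor-minimal inexact pair that is not an odd star. So it has no odd star minor, $G$ is connected, and $|F|\ge3$ by Hu's theorem. Write $Q:=Q(G,H)$. By minimality, each fractional vertex of $Q$ is positive on $E$ and has all coordinates less than $1$. The inequalities $x(P)+x(h)\ge1$ are called {\em path constraints}.

We begin with the counting argument from the proof of Lehman's theorem \cite{Le,S90}. What matters for us is that it applies to every fractional vertex.

\begin{lemma}\label{count}
Let $x^*$ be a fractional vertex of $Q$ with support $U^*$, and fix $|U^*|$ tight path constraints that determine $x^*$ on $U^*$. Suppose $e\in U^*$ occurs in $k_e$ of them. Then every tight path constraint not involving $e$ involves at most $k_e$ elements of $U^*$.
\end{lemma}

\begin{proof}
Drop the coordinate $e$ from $x^*$. The resulting point lies in the integral polyhedron of the pair with $e$ deleted. It satisfies $|U^*|-k_e$ independent equations in $|U^*|-1$ nonzero variables, so the smallest face containing it has dimension at most $k_e-1$. Hence the point is a convex combination of at most $k_e$ vertices of this face, plus a recession direction of the face. On a tight constraint not involving $e$, each of these vertices has exactly one nonzero entry, and the recession direction vanishes.
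\end{proof}

Fix a fractional vertex $x$ of $Q$ with minimal support $U$. Call a demand {\em private} if it belongs to $U$, and {\em free} otherwise. Form $G^+$ from $G$ as follows: for each private demand $g$, attach a pendant edge $e_g$ at one of its ends, and move this end to the new leaf. We identify $U$ with $E(G^+)$. The minimal edge sets of paths of $G^+$ joining the ends of a demand form the {\em associated clutter}. By the choice of $(G,H)$ and $x$, it is minimally nonideal. This reduction is due to Lange \cite{La}.

\begin{theorem}[Lehman \cite{Le}; see also \cite{S90}]\label{lehman}
A minimally nonideal clutter on $n$ elements satisfies one of the following.
\begin{itemize}
\item[(i)] Its members are $\{e_1,\ldots,e_{n-1}\}$ and $\{e_0,e_i\}$ for $1\le i\le n-1$, where $n\ge4$.
\item[(ii)] There are integers $r\ge2$ and $\lambda\ge1$ such that $\frac1r\one$ is its only fractional vertex, it has exactly $n$ members $P_1,\ldots,P_n$ of minimum size $r$, and each element lies in exactly $r$ of them. Moreover, $r$ divides $n+\lambda$, and there are sets $B_1,\ldots,B_n$, each meeting all members, such that
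\[
|P_i\cap B_j|=1+\lambda[i=j]\qquad\mbox{and}\qquad|\{j: e\in P_j,\ f\in B_j\}|=1+\lambda[e=f]
\]
for all $i,j$ and all elements $e,f$.
\end{itemize}
\end{theorem}

Here $[\,\cdot\,]$ is $1$ if the statement is true and $0$ otherwise. The sets $P_j$ form the {\em core}, which is {\em thin} if $\lambda=1$ and {\em fat} if $\lambda\ge2$. We call $B_j$ the {\em mate} of $P_j$.

Case (i) does not occur here. Otherwise $e_0$ would have exactly one end on each edge of a path with at least three edges, so it would form a triangle with two of them. The ends of some demand would then be adjacent, giving a member of size one.

So (ii) holds and $x=\frac1r\one$ on $U$. By minimality, each core path belongs to exactly one demand, and each demand $h$ has $q_h\ge1$ core paths; they are its shortest paths in $G^+$. We write $j\in h$ if $P_j$ belongs to $h$. If $g$ is private, then $q_g=r$. Since $(\chi^{B_j}-x)(P_i)=\lambda[i=j]$, the core paths are linearly independent, and every $z\in\mathbb R^U$ satisfies
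\begin{equation}\label{inv}
z=\frac1\lambda\sum_j z(P_j)\,(\chi^{B_j}-x).
\end{equation}

Each edge of $B_j$ is the only edge of $B_j$ on some core path, so its ends lie in different components of $G^+\de B_j$. We call an edge set with this last property {\em closed}. No cycle meets a closed set in exactly one edge. In particular, parallel edges would lie in the same mates, contrary to (ii); so $G$ is simple.

Each edge $e$ lies on exactly $\lambda+1$ core paths whose mates contain $e$; we call them {\em special at $e$}. Thus $\lambda\le r-1$. By (ii), any two of these paths share only the edge $e$, and so do any two of their mates. Such paths are also the starting point of Schrijver's proof \cite{Sch} of Guenin's theorem.

\begin{lemma}\label{twin}
\begin{itemize}
\item[(i)] If core paths $P$ and $P'$ both contain the vertices $u,w$ and $P[u,w]\ne P'[u,w]$, then $P'$ arises from $P$ by replacing $P[u,w]$ with $P'[u,w]$. In particular, they belong to the same demand.
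\item[(ii)] If $g=vt$ is a private demand of $H$, then $\lambda\ge2$, and the paths special at $e_g$ give $\lambda+1$ internally disjoint $v$-$t$ paths in $G$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Both subpaths are shortest $u$-$w$ paths. Exchanging them gives two core paths whose incidence vectors sum to $\chi^P+\chi^{P'}$. By linear independence, these are $P'$ and $P$.

(ii) Two paths special at $e_g$ share no other edge, so by (i) they share no inner vertex in $G$. If $\lambda=1$, they give a cycle that meets the mate of either one in exactly one edge. (That $\lambda\ge2$ here was shown by Lange \cite{La}.)
\end{proof}

The next lemma is our main tool. It comes from moving along an edge of $Q$ on which a free demand becomes positive.

\begin{lemma}\label{key}
For each free demand $h$ there is a closed set $Y_h\subseteq E(G^+)$ that separates the ends of every other demand, avoids the core paths of $h$, and meets every other core path in exactly one edge.
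\end{lemma}

\begin{proof}
Let $z\in\mathbb R^U$ satisfy $z(P_j)=-[j\in h]$ for all $j$. The path constraints tight at $x$ are exactly those of the core paths, and they stay tight at $x+\varepsilon(z+\chi^{\{h\}})$. So, for small $\varepsilon>0$, these points lie on an edge of $Q$. This edge is bounded because $z$ has a negative entry. Let $x^*$ be its other end. If $x^*$ is integral, then $x^*(h)=1$, and we may take for $Y_h$ the support of $x^*$ in $U$. This set is closed for the same reason as the mates are.

Suppose $x^*$ is fractional. Its support $U^*$ satisfies $E\cup\{h\}\subseteq U^*\subseteq U\cup\{h\}$. The constraint of each core path $P$ of $h$ involves $r+1$ elements of $U^*$.

If $U^*\ne U\cup\{h\}$, then the core constraints alone determine $x^*$ on $U^*$, so we may assume that $k_e\le r$ for all $e\in E$ in Lemma \ref{count}. In this case there is a private demand, so $G$ has a cycle and some $e\in E$ is not on $P$. This contradicts Lemma \ref{count}.

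So $U^*=U\cup\{h\}$, and $x^*$ is determined by the $n$ core constraints and the constraint of one further path $R$. By Lemma \ref{count}, $k_e\ge r+1$ for each $e\in E$ that misses some core path of $h$. Hence all these edges lie on $R$. If $q_h\ge2$, then $R$ contains the symmetric difference of two core paths of $h$, and hence a cycle, which is absurd.

Thus $q_h=1$. Lemma \ref{count}, applied to the element $h$ and a core path of another demand, gives $r\le q_h+1=2$. So $\lambda=1$, there is no private demand, and $n$ is odd. If $n=3$, then $(G,H)$ is an odd star; so $n\ge5$. Now $R$ contains all $n-2$ edges outside $P$, and two of them form a core path. Hence $x^*(R)>1$, a contradiction.
\end{proof}

Applying (\ref{inv}) to $\chi^{e_g}$ and to $x-\chi^{Y_h}$, we get
\begin{equation}\label{sums}
\sum_{j\in g}(\chi^{B_j}-x)=\lambda\chi^{e_g}\quad(g\mbox{ private}),\qquad
\sum_{j\in h}(\chi^{B_j}-x)=\lambda(x-\chi^{Y_h})\quad(h\mbox{ free}).
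\end{equation}
Evaluating the second identity at an edge of $Y_h$ shows that
\begin{equation}\label{q}
q_h=a_hr-\lambda\ \mbox{ for some integer } a_h\ge\lambda\qquad(h\mbox{ free}).
\end{equation}
Applying (\ref{inv}) to $x$ and using (\ref{sums}), we get $x=\sum_g\chi^{e_g}+\sum_h(x-\chi^{Y_h})$, where $g$ runs over the private demands and $h$ over the free ones. Evaluating this at an edge of $G$ gives the following.

\begin{lemma}\label{mod}
The number of free demands is $1$ modulo $r$. If $h$ is the only free demand, then $Y_h$ is the set of all the edges $e_g$. \qed
\end{lemma}

\section{The Thin Case}

In this section $\lambda=1$. By Lemma \ref{twin}(ii), all demands are free and $G^+=G$. We shall use the following observation.

\medskip
$(*)$ Suppose a pair has an odd number $p\ge3$ of supply edges, in a cyclic order such that any two consecutive edges form a path joining the ends of a demand. If the ends of each demand are nonadjacent, then the pair is inexact.

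\medskip
Indeed, the vector equal to $1/2$ on the supply edges and $0$ on the demands is a vertex of its polyhedron.

\begin{lemma}\label{unique}
Each demand has exactly one core path. Consequently $r=2$.
\end{lemma}

\begin{proof}
The second statement follows from the first by (\ref{q}). Suppose $h=st$ has $q_h\ge2$. Let $P$ be one of its core paths, let $B$ be the mate of $P$, and put $Y:=Y_h$.

Contract all edges outside $B\cup Y$, delete the edges of $B\cap Y$, and merge parallel edges. Call the resulting graph $\hat G$. Color its edges {\em red} if they come from $B$ and {\em blue} if they come from $Y$. As $B$ and $Y$ are closed, no loops arise and the colors are well defined. For a demand other than $h$, every path of $\hat G$ joining its ends has edges of both colors. Let $\Lambda$ be the bipartite graph on $E(\hat G)$ in which two edges are adjacent if they form such a path.

Let $\alpha$ and $\gamma$ be the vertices of $\hat G$ containing $s$ and $t$, respectively. The path $P$ becomes a path with two red edges $f=\alpha\beta$ and $f'=\beta\gamma$. Every other core path of $h$ becomes the single red edge $g=\alpha\gamma$. Such a path has an edge outside $B\cup Y$, so $\hat G$ is a proper minor of $G$. Since $Y$ is closed, no blue edge has both ends in $\{\alpha,\beta,\gamma\}$.

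\medskip
(1) $\Lambda$ is connected.

\medskip
Let $C$ be a component of $\Lambda$. Let $z$ be $1$ on the edges of $G$ that become red edges of $C$, let it be $-1$ on those that become blue edges of $C$, and let it be $0$ elsewhere. Then $z$ vanishes on the core paths of all demands other than $h$, and it takes a single value on the core paths of $h$ other than $P$. By (\ref{inv}) and (\ref{sums}), $z$ is a linear combination of $\chi^B-x$ and $\chi^Y-x$. As $z$ vanishes outside $B\cup Y$, it is a multiple of $\chi^B-\chi^Y$. This proves (1).

\medskip
Suppose $\Lambda\de g$ has a path from $f$ to $f'$. Keep only the edges of $\hat G$ on this path, the demands corresponding to its links, and $h$. Both $f$ and $f'$ are red, so we keep an odd number of edges. Since $g$ is deleted, $(*)$ applies, contradicting minimality.

So $f$ and $f'$ lie in different components of $\Lambda\de g$. By (1), there are shortest paths $L=f,e_1,\ldots,g$ and $L'=f',e_1',\ldots,g$ in $\Lambda$. In $\hat G$, contract $e_1'$, keep the edges on $L$, and delete all other edges. Keep the demands of the links of $L$ and the demand of the link $f'e_1'$. This last demand now joins $\beta$ and $\gamma$, so $g$ and $f$ form a path for it. As $(*)$ cannot apply, the ends of some kept demand have become adjacent. In $\hat G$ they are joined by $e_1'$ together with an edge on $L$. That edge is a neighbor of $e_1'$ in $\Lambda$, so it is $g$.

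It follows that $e_1'=\gamma o$ for some $o\notin\{\alpha,\beta,\gamma\}$, and that $L'=f',e_1',g$. The links of $L'$ have the demands $\beta o$ and $\alpha o$, and $\alpha o$ is also the demand of a link of $L$. By symmetry, some link of $L'$ has a demand with an end at $\gamma$. This is a contradiction.
\end{proof}

\begin{lemma}\label{thin}
$(G,H)$ is an odd circuit.
\end{lemma}

\begin{proof}
As $r=2$, the core paths form a $2$-regular graph $\Gamma$ on $E$. Its components are odd cycles by linear independence, and the existence of mates shows that there is only one. So we may write $P_j=\{e_j,e_{j+1}\}$, with indices modulo $n$. By Lemma \ref{unique} and (\ref{sums}), the set $Y_j:=E\de B_j$ is closed. Also $B_{j+1}=Y_j\cup\{e_{j+1}\}$.

\medskip
(1) Every cycle of $G$ has at least five edges.

\medskip
Let $C$ be a cycle through $e_{j+1}$. None of the numbers $|C\cap Y_j|$, $|C\cap B_j|$, $|C\cap B_{j+1}|=|C\cap Y_j|+1$ and $|C\cap Y_{j+1}|=|C\cap B_j|-1$ equals $1$. So $|C\cap Y_j|\ge2$ and $|C\cap B_j|\ge3$, which proves (1).

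\medskip
(2) $G$ is $2$-connected.

\medskip
Any $n-1$ edges form a connected subgraph. So if $G$ is a tree, then $(G,H)$ is an odd star. Hence $G$ has a $2$-connected block $K$. Suppose $K\ne G$, and take a maximal interval of $\Gamma$ consisting of edges outside $K$. These edges are attached to $K$ at a single vertex $u$, and the interval is bounded by two distinct edges $uv$ and $uv'$ of $K$. Following the interval and omitting repetitions, we find distinct components $N_1,\ldots,N_m$ of $G\de u$, disjoint from $K$ and with $m\ge1$, such that consecutive terms of $v,N_1,\ldots,N_m,v'$ are joined by demands.

If $m$ is even, then $N_1,\ldots,N_m$ and $K\de u$ are the leaves of an odd star with center $u$. Let $m$ be odd. Take a shortest $v$-$v'$ path $L$ in $K\de u$ and an edge $e$ of $L$. By (1), one of the two core paths through $e$, say $R$, avoids $u$. Then $(L\cup R)\de e$ has two components, one containing $v$ and the other $v'$, and each contains an end of $R$. Together with $N_1,\ldots,N_m$ they are the leaves of an odd star. This proves (2).

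\medskip
(3) If $vuv'$ is a core path, then no component of $G\de\{v,u,v'\}$ is adjacent to all of $v,u,v'$.

\medskip
Suppose $N$ is such a component. As $\Gamma$ is a cycle, at least two core paths contain exactly one edge between $v$ and $N$. At most one of them contains $uv$, because $uv$ also lies on $vuv'$. Consider one that does not. By (1), its demand joins $N$ either to $v$ or to a neighbor of $v$ outside $N\cup\{u,v'\}$. The same holds for $v'$, and by (1) the vertex $u$ is the only common neighbor of $v$ and $v'$. So we obtain a star with center $u$ and three leaves: $N$, a set containing $v$, and a set containing $v'$. This proves (3).

\medskip
If $G$ is a cycle, then $(G,H)$ is an odd circuit. Otherwise some core path $vuv'$ has a middle vertex $u$ of degree at least three. Let $N$ be a component of $G\de\{v,u,v'\}$ adjacent to $u$. By (2) and (3), we may assume that the neighbors of $N$ are exactly $u$ and $v'$.

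At least two core paths contain exactly one edge incident with $N$, and at most one of them contains $uv'$. So there is a core path $wpo$ with $w\in N$, $p\in\{u,v'\}$ and $o\notin N\cup\{u,v'\}$. Let $p'$ be the other vertex of $\{u,v'\}$, and consider the component of $G\de\{w,p,o\}$ containing $p'$. It is adjacent to $p$ through the edge $uv'$, and to $w$ through a path in $N\cup\{p'\}$. It is also adjacent to $o$, because an $o$-$p'$ path in $G\de p$ cannot enter $N$. This contradicts (3).
\end{proof}

\section{The Fat Case}

In this section $\lambda\ge2$, and so $r\ge3$. By (\ref{q}), each free demand has at least $2r-2>r$ core paths.

\begin{lemma}\label{three}
If $|F|=3$, then $(G,H)$ is the split $K_5$.
\end{lemma}

\begin{proof}
By Lemma \ref{mod}, there is one free demand $h_0=s_0t_0$, there are two private demands $g=vt$ and $g'$, and $Y_{h_0}=\{e_g,e_{g'}\}$. Here the ends of demands are taken in $G$. From (\ref{inv}) and (\ref{sums}) we obtain the following.

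\medskip
(1) Suppose that for each demand, $z\in\mathbb R^U$ takes a single value on its core paths $P_j$ with $j\notin J$. Then, on $E$, the vector $z$ is a linear combination of $\one$ and the vectors $\chi^{B_j}$ with $j\in J$.

\medskip
Let $P_1,P_2,P_3$ be special at $e_g$. They give internally disjoint $v$-$t$ paths in $G$, which we denote by the same symbols. The sets $B_i\cap E$ are pairwise disjoint, and $P_i$ is the only core path of $g$ that meets $B_i\cap E$.

\medskip
(2) For $i=1,2,3$ there is a shore $Z_i$ of $G$ with $B_i\cap E=\delta_G(Z_i)$ and $v,t\notin Z_i$.

\medskip
Let $S$ be the set of edges between two adjacent components of $G\de B_i$. A core path other than $P_i$ meets $B_i$ once, so whether it meets $S$ depends only on its demand. By (1), $\chi^S$ is constant on $B_i\cap E$. Hence $S=B_i\cap E$ and there are just two components. The vertices $v$ and $t$ lie in the same one, because they are joined by $P_j$ for $j\ne i$. This proves (2).

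\medskip
Each $Z_i$ meets $P_i$, avoids the other two paths, and contains exactly one end of $h_0$. So we may assume that $t_0\in Z_1\cap Z_2$ and $s_0\notin Z_1\cup Z_2$. The following four sets are then nonempty:
\[
A:=Z_1\de Z_2,\qquad A':=Z_2\de Z_1,\qquad T:=Z_1\cap Z_2,\qquad W:=V\de(Z_1\cup Z_2).
\]
No edge joins $A$ to $A'$, or $T$ to $W$. Since $Z_2$ is a shore, every component of each of the four sets is incident with an edge of $\delta_G(Z_1)$.

\medskip
(3) Each of $A,A',T,W$ is connected, and $g'$ joins $A$ to $A'$.

\medskip
Let $D$ be $A\cup A'$ or $T\cup W$, and let $C$ be the union of some but not all of the components of $G[D]$. Suppose neither $h_0$ nor $g'$ joins $C$ to $D\de C$. Let $z$ be $1$ on $\delta_G(C)\cap\delta_G(Z_1)$, let it be $-1$ on $\delta_G(C)\cap\delta_G(Z_2)$, and let it be $0$ elsewhere. A core path of $h_0$ or $g'$ that crosses both cuts has $z$-value $0$. If it crosses just one of them, its value depends only on whether its end in $D$ lies in $C$. So (1) applies with $J=\{1,2\}$, and $z$ is constant on $\delta_G(Z_1)$. But $z$ takes both values $0$ and $1$ there, a contradiction.

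For $D=A\cup A'$, the demand $h_0$ has no end in $D$. So $G[D]$ has exactly two components, and $g'$ joins them. For $D=T\cup W$, the demand $g'$ therefore has no end in $D$, and again there are exactly two components. This proves (3).

\medskip
Let $V^*$ be the union of the maximal subpaths of $P_1$ and $P_2$ that start at $v$ and stay in $W$. Define $T^*$ in the same way from $t$. These sets are disjoint and connected. Each of $V^*$, $T^*$ and $T$ is adjacent to both $A$ and $A'$. Let $M$ be the component of $G[W]\de(V^*\cup T^*)$ containing the interior of $P_3$; it is adjacent to $V^*$ and $T^*$. If $s_0\in M$, then $V^*,A,T^*,A',M,T$ are the branch sets of a split $K_5$, and we are done by minimality.

Suppose $s_0\notin M$. The connected set $Z_3$ meets $M$, avoids $V^*\cup T^*$, and contains $s_0$ or $t_0$. Hence $M$ is adjacent to $A$ or $A'$, say to $A'$. Since $W$ is connected, some path $L$ in $W\de M$ runs from $s_0$ to $V^*\cup T^*$ and meets this set only in its last vertex, say in $V^*$. Then $V^*\cup L$, $T^*\cup A$ and $A'\cup T$ are the leaves of an odd star with center $M$, a contradiction.
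\end{proof}

\begin{lemma}\label{sp}
$G$ has a $K_4$-minor.
\end{lemma}

\begin{proof}
An end of a private demand has degree at least three in $G$ by Lemma \ref{twin}(ii), and a free demand has more than $r$ core paths. So $G$ has no vertex of degree one.

\medskip
(1) Let $w$ have degree two in $G$. Then $w$ is an end of exactly one demand, this demand is free, and each edge at $w$ lies on exactly $r-1$ of its core paths. Moreover, the neighbors of $w$ are nonadjacent and have degree at least three.

\medskip
No private demand has an end at $w$. Of the paths special at an edge incident with $w$, at most one passes through $w$. So some free demand $h$ ends at $w$. The two edges at $w$ have $2r$ incidences with core paths. As $2(2r-2)>2r$, no other demand ends at $w$, and (\ref{q}) forces $a_h=\lambda=2$. Thus exactly one core path passes through $w$. It is a shortest path, so the neighbors of $w$ are nonadjacent. An edge joining two vertices of degree two would lie on $2(r-1)>r$ core paths. This proves (1).

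\medskip
Suppose $G$ has no $K_4$-minor. Let $K$ be an end-block of $G$, and let $u$ be its cutvertex, or any vertex if $K=G$. The Tutte decomposition \cite{Tu} of $K$ is a tree in which polygons and bonds alternate. By (1), $K$ is not a cycle. Root the tree at a polygon containing $u$, and take a bond farthest from the root, with vertices $p$ and $q$. Its children are $p$-$q$ paths whose inner vertices have degree two in $G$. By (1) and the simplicity of $G$, each child has exactly one inner vertex, $p$ and $q$ are nonadjacent, and there are at least two children. Let $X$ be the set of their inner vertices. A third vertex $z$ of the parent polygon separates $p$ from $q$ in $G\de X$.

Take distinct $w,w'\in X$, with demands $h=wt$ and $h'=w't'$. These demands are distinct because $r\ge3$. Let $\rho$ denote distance in $G\de X$. By (1), both $t$ and $t'$ are at distance $r-1$ from each of $p$ and $q$, and there are exactly $r-1$ shortest paths in each of the four cases. None of these paths meets $X$. By symmetry, we may assume that $\rho(q,z)\le\rho(p,z)$.

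Either every $q$-$t$ path in $G\de X$ contains $z$, or every $p$-$t$ path does. In the first case, $h$ has $r-1$ core paths through $q$ and $z$. In the second case,
\[
r-1=\rho(p,z)+\rho(z,t)\ge\rho(q,z)+\rho(z,t)\ge r-1.
\]
So $\rho(p,z)=\rho(q,z)$, and $h$ has a core path through $q$ and $z$. The same applies to $h'$. By Lemma \ref{twin}(i), the shortest $q$-$z$ path in $G\de X$ is therefore unique.

In the second case the roles of $p$ and $q$ are symmetric, so the shortest $p$-$z$ path is unique as well. Then there are $r-1$ shortest $z$-$t$ paths, and again $h$ has $r-1$ core paths through $q$ and $z$. The same holds for $h'$. So an edge of the shortest $q$-$z$ path lies on $2r-2>r$ core paths, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact} and Corollary \ref{cor}]
Let $(G,H)$ be as in Theorem \ref{exact}. By Lemma \ref{thin}, its core is fat. By Lemmas \ref{three} and \ref{sp}, $|F|\ge4$ and $G$ has a $K_4$-minor. Each demand has at least $r$ core paths. By Lemma \ref{mod} some demand is free, and it has at least $2r-2$ core paths. So $n\ge5r-2\ge13$, which proves the theorem.

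The corollary follows, because the supply graph of the split $K_5$ has a $K_4$-minor, each odd circuit has at least five demands, and the three known fat cores have at most ten elements.
\end{proof}

\end{document}
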